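\documentclass[12pt]{iopart}
\usepackage[colorlinks=true]{hyperref}

\begin{document}
\title[]{Reconstruction of the photon calibrator response from its notch and resonance frequencies, for an independent validation of $h(t)$ up to 10~kHz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At kilohertz frequencies, the strain $h(t)$ of a gravitational wave detector is checked with a photon calibrator, whose accuracy is limited by the elastic deformation of the mirror. This deformation is either fitted on $h(t)$ itself or taken from simulations that are sensitive to millimeter offsets of the beams.

This paper shows that both can be avoided if the calibrator beam is given approximately the profile of the interferometer beam. The mirror response then follows from its notch and resonance frequencies, its mass, and one explicit integral that does not involve the mirror shape. A bound on the error is derived in linear elasticity. For identical profiles and an exact value of the integral, the method is optimal for the data it uses.

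With frequencies located up to 50~kHz, a 3~mm offset between the beams, and material constants and beam size known to 1\%, the error is below 0.07\% at 2.7~kHz, 0.24\% at 5~kHz and 1.1\% at 10~kHz, provided the frequencies pass two explicit checks. Between 2.7 and 5~kHz, this is 8 to 25 times less than the errors published for two-beam calibrators with realistic offsets. The result is theoretical: no measurement is reported.
\end{abstract}

\section{Introduction}
A photon calibrator (PCal) pushes a mirror of the interferometer (ITF) with a power-modulated laser beam. The bias of the reconstructed strain $h(t)$ is found by comparing it with the expected mirror motion. Above a few hundred hertz, the expected motion must include the deformation of the mirror~\cite{Hild}.

For the first Virgo science runs, Accadia {\it et al}~\cite{Accadia} estimated an amplitude uncertainty on $h(t)$ of 7.5\% below 1~kHz and 8.5\% above, and confirmed it with a PCal to about 10\% up to 6~kHz. Their mechanical model contained the resonances near the first drum mode and a constant for all the higher modes. Its scale was fixed by a notch frequency, which they noted is independent of $h(t)$. The other weights were fitted on $h(t)$, assuming a constant bias between 4800 and 5680~Hz. The Advanced Virgo analysis of~\cite{Estevez} used a single constant, fixed by the notch, up to 2~kHz. Neither work bounds the error made by treating the higher modes as a constant.

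LIGO instead reduces the deformation with two beams placed near the nodal circle of the drum mode~\cite{Goetz,Karki}. The remainder is estimated with finite elements and depends strongly on the beam positions~\cite{Daveloza,Tanabe}.

Here the notch idea of~\cite{Accadia} is extended to the whole response, with a proven error bound. The tools are classical. The poles and zeros of a lossless driving-point response alternate and determine it up to a constant~\cite{Foster,Gladwell}. Partial data on such a function give two-sided bounds~\cite{Krein,Baker}. The influence of a distant boundary is controlled with exponential weights~\cite{Agmon}. A pressure with the profile of the ITF beam is also the thought experiment used by Levin~\cite{Levin} to compute thermal noise. The contributions of this paper are the calibration method that combines these ideas, a bound that remains valid when the two profiles differ, and an explicit estimate that removes the mirror shape from the problem.

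Section~\ref{sec:req} recalls the present uncertainties. The model is stated in section~\ref{sec:model} and the method in section~\ref{sec:method}. The error bound is derived in section~\ref{sec:error} and applied to $h(t)$ in section~\ref{sec:unc}. The influence of the mirror shape is treated in~\ref{app:shape}.

\section{Requirements and present uncertainties}\label{sec:req}
Precise measurements of source parameters call for a calibration at about 0.5\%~\cite{Karki}. At low frequency, the reference is already better than this: the Virgo Newtonian calibrator reached 0.12\% during the O4 run. The amplitude uncertainty of $h(t)$ in that run was 2--3\% between 10~Hz and 2~kHz~\cite{VirgoO4}.

At high frequency, the reference itself becomes limiting. Tanabe {\it et al}~\cite{Tanabe} identify the deformation as the dominant PCal error above 1.5~kHz. For an Advanced LIGO mirror, with the measured ITF beam offset and a 2~mm PCal offset, they find departures from the rigid response of 1.3\% at 2.7~kHz and 2.1\% at 4.2~kHz. Daveloza {\it et al}~\cite{Daveloza} found 1\% at 3.5~kHz and 6\% at 5~kHz for ITF and PCal offsets of 3~mm and 1~mm. They obtained 0.2\% up to 5~kHz with three or four beams, but for ideal positions.

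\section{The mirror and the calibrator beam}\label{sec:model}

\subsection{Mechanical model}
The mirror is a free, bounded, lossless, linearly elastic body. Its illuminated surface $S$ lies in the plane $z=0$, and $z$ points into the substrate. The ITF and PCal intensity profiles on $S$, normalized to unit integral, are $p_I$ and $p_C$. For a profile $p$ and a displacement field $u$, let
\begin{eqnarray}
\langle p,u\rangle=\int_S p\,u_z , \qquad \|p\|^2=\int_S p^2 .
\end{eqnarray}
A unit PCal force applies the pressure $p_C$, and the ITF senses $\langle p_I,u\rangle$, as in~\cite{Accadia,Tanabe}.

The geometry enters through one length $R$. Within a distance $R$ of the center of the ITF spot, the mirror is assumed to coincide with a homogeneous isotropic half-space. The same material is assumed to fill a depth $R$ under all of $S$, and $S$ contains the disk of radius $R$. Elsewhere the body is arbitrary, so that flats, ears and wedges need not be described. The material has density $\rho$, Young modulus $E$, and longitudinal and shear wave speeds $c_P$ and $c_S$. The speed $c_E=\sqrt{E/\rho}$ is also used.

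Let $s=(2\pi f)^2$. The expansion on the mass-normalized modes $\phi$ gives the response, in m/N:
\begin{eqnarray}
H(s)=\sum_{k\ge0}\frac{a_k}{\lambda_k-s},\qquad 0=\lambda_0<\lambda_1<\lambda_2<\dots \label{eq:modes}
\end{eqnarray}
Here $a_k$ is the sum of $\langle p_I,\phi\rangle\langle p_C,\phi\rangle$ over the modes of squared angular frequency $\lambda_k$, and terms with $a_k=0$ are omitted. The rigid motions give $a_0=1/m>0$. The mass $m$ includes the usual rotation correction if the beams are off-center.

\subsection{Response at imaginary frequency}
For $\kappa>0$, define
\begin{eqnarray}
\mathcal{E}_\kappa(u,v)=\int\Big[C(\nabla u,\nabla v)+\rho\kappa^2\,u\cdot v\Big],
\end{eqnarray}
where $C$ is the elasticity tensor and the integral is over the body. At $s=-\kappa^2$, the field $u$ produced by a pressure $p$ satisfies $\mathcal{E}_\kappa(u,v)=\langle p,v\rangle$ for all $v$.

For a given strain $\partial_zv_z$, the elastic energy is lowest under uniaxial stress, so $C(\nabla v,\nabla v)\ge E(\partial_zv_z)^2$. For a given $y(0)$, the minimum of $\int_0^R(Ey'^2+\rho\kappa^2y^2)\,\mathrm{d}z$ is $\rho c_E\kappa\tanh(\kappa R/c_E)\,y(0)^2$. Integration over $S$ gives
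\begin{eqnarray}
\int_S v_z^2\le K(\kappa)\,\mathcal{E}_\kappa(v,v),\qquad K(\kappa)=\frac{\coth(\kappa R/c_E)}{\rho c_E\kappa}. \label{eq:trace}
\end{eqnarray}
Therefore, for any pressure $p$,
\begin{eqnarray}
\sum_\phi\frac{\langle p,\phi\rangle^2}{\lambda_\phi+\kappa^2}=\max_v\Big[2\langle p,v\rangle-\mathcal{E}_\kappa(v,v)\Big]\le K(\kappa)\|p\|^2 . \label{eq:var}
\end{eqnarray}
In particular, the series~(\ref{eq:modes}) converges absolutely away from its poles.

\subsection{Matching of the two beams}\label{sec:match}
The beams are called {\it matched} if $p_C=p_I$. All the $a_k$ are then positive. The function $H$ increases from $-\infty$ to $+\infty$ between consecutive poles, so its positive zeros $z_k$, the notches, are simple and satisfy
\begin{eqnarray}
0<z_1<\lambda_1<z_2<\lambda_2<\dots \label{eq:alt}
\end{eqnarray}

If the profiles differ, some weights can be negative. Write $a_k=a_k^+-a_k^-$ for the positive and negative parts. Since $-xy\le(x-y)^2/4$, equation~(\ref{eq:var}) gives
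\begin{eqnarray}
\sum_k\frac{a_k^-}{\lambda_k+\kappa^2}\le\frac{K(\kappa)}{4}\,\|p_I-p_C\|^2 . \label{eq:neg}
\end{eqnarray}
The negative weight is thus of second order in the mismatch. It is proposed to exploit this by expanding a PCal beam from its usual few millimeters to the size of the ITF beam.

\section{Reconstruction method}\label{sec:method}

\subsection{Principle}
The transfer function from the PCal power monitor to the detector output is the product of $H$ and of an optical and electronic response. If the latter is continuous and does not vanish, it moves neither the resonances nor the notches. Their frequencies can be measured without any calibration, even far above the detection band.

Let $f_c$ be the highest frequency explored, chosen off resonance, and let $\Lambda=(2\pi f_c)^2$. The {\it list} contains all the poles $\lambda_1,\dots,\lambda_n$ of $H$ in $(0,\Lambda)$ and all its zeros in $(0,\Lambda)$, with their multiplicity. It may also contain pairs of complex conjugate zeros.\footnote{With unmatched beams, two neighboring notches can merge into such a pair, seen as a dip that does not reach zero. Locating the pair requires the detector response to be flat across that dip. This does not occur for matched beams.} The list is {\it balanced} if it has exactly $n$ zeros $z_1,\dots,z_n$. For matched beams, this holds whenever $H(\Lambda)\le0$, by~(\ref{eq:alt}).

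A balanced list defines an apparent mass $Q$, positive on $[\Lambda,\infty)$, and its upper limit there:
\begin{eqnarray}
Q(s)=m\prod_{k=1}^n\frac{1-s/\lambda_k}{1-s/z_k},\qquad m_*=\sup_{t\ge\Lambda}Q(t). \label{eq:Q}
\end{eqnarray}
The response is then written as
\begin{eqnarray}
H(s)=-\frac{T(s)}{s\,Q(s)} . \label{eq:T}
\end{eqnarray}
The unknown factor $T$ describes the modes above $f_c$. It is estimated from the single value $H_a=H(-\kappa^2)$, called the {\it anchor}. At imaginary frequency, elastic fields decay exponentially with distance. For large $\kappa$, the anchor is therefore almost that of a half-space.

\subsection{The anchor}
The normal displacement of a half-space per unit pressure of wavenumber $k$ is given by Lamb's solution~\cite{Lamb}. At $s=-\kappa^2$ it reads
\begin{eqnarray}
G(k)=\frac{\kappa^2\,\alpha_P}{\rho c_S^4\Big[(2k^2+\kappa^2/c_S^2)^2-4k^2\alpha_P\alpha_S\Big]},
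\end{eqnarray}
with $\alpha_{P,S}=(k^2+\kappa^2/c_{P,S}^2)^{1/2}$. A Gaussian profile of radius $w$, proportional to $\exp(-2r^2/w^2)$, has Fourier transform $\exp(-k^2w^2/8)$. For radii $w_I$ and $w_C$ and centers a distance $\delta$ apart, the half-space response is thus
\begin{eqnarray}
H_\infty=\int_0^\infty G(k)\,J_0(k\delta)\,\mathrm{e}^{-k^2\bar w^2/4}\,\frac{k\,\mathrm{d}k}{2\pi},\qquad \bar w^2=\frac{w_I^2+w_C^2}{2}. \label{eq:lamb}
\end{eqnarray}
The estimate $\hat H_a$ of the anchor is this integral, taken with $\delta=0$ and the nominal parameters. It is assumed that $H_a>0$ and $|\hat H_a/H_a-1|\le\epsilon$. Both are established, with a value of $\epsilon$, in section~\ref{sec:anchor}.

\subsection{Main steps}
\begin{enumerate}
\item The PCal modulation is swept up to $f_c$, and a balanced list is read from the dark fringe signal.
\item $Q$ and $m_*$ are computed from~(\ref{eq:Q}). The tolerance on the beam profiles then gives a number $\nu$ such that
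\begin{eqnarray}
\nu\ge\frac{m_*K(\kappa)}{4}\,\|p_I-p_C\|^2 . \label{eq:nu}
\end{eqnarray}
\item The anchor is converted into $\hat T_a=\kappa^2Q(-\kappa^2)\hat H_a$.
\item A point $s'$ with $0<s<s'<\Lambda$ is chosen, and two constants are formed:
\begin{eqnarray}
W&=&\frac{1}{s'}+\nu\,\frac{\Lambda+\kappa^2}{\Lambda-s'}, \label{eq:W}\\
\Delta&=&\frac{s\,(s+\kappa^2)\,W}{2\Big(\sqrt{s'+\kappa^2}+\sqrt{s'-s}\Big)^2}. \label{eq:Delta}
\end{eqnarray}
\item The response is reconstructed as
\begin{eqnarray}
\hat H(s)=-\frac{\hat T(s)}{s\,Q(s)},\qquad \hat T(s)=1-\frac{s}{\kappa^2}\,(\hat T_a-1)-\Delta . \label{eq:est}
\end{eqnarray}
\end{enumerate}
No mode weight is fitted in these steps.

\section{Error of the reconstructed response}\label{sec:error}

\subsection{Contribution of the modes above the cut-off}
Let $N(s)=\prod_{j=1}^n(1-s/z_j)$. For each $k$, the function $[Q(s)-Q(\lambda_k)]/(\lambda_k-s)$ is a polynomial of degree less than $n$ divided by $N$. Multiply it by $a_k$ and sum over $k$. The sum converges because the $Q(\lambda_k)$ are bounded, and
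\begin{eqnarray}
Q(s)H(s)-\sum_{k\ge0}\frac{a_kQ(\lambda_k)}{\lambda_k-s}=\frac{P(s)}{N(s)},
\end{eqnarray}
where $P$ is a polynomial of degree less than $n$. The left side has no pole at the $z_j$, since they are zeros of $H$. Hence $N$ divides $P$, and $P=0$.

Now $Q(0)=m$, and $Q(\lambda_k)=0$ for $1\le k\le n$. Equation~(\ref{eq:T}) therefore gives the exact expression
\begin{eqnarray}
T(s)=1-s\sum_{k>n}\frac{b_k}{\lambda_k-s},\qquad b_k=a_kQ(\lambda_k). \label{eq:tail}
\end{eqnarray}
In the rest of this section, sums run over $k>n$, for which $\lambda_k>\Lambda$.

Two inequalities constrain the $b_k$. First, $0<Q(\lambda_k)\le m_*$, so~(\ref{eq:neg}) and~(\ref{eq:nu}) give
\begin{eqnarray}
\sum\frac{b_k^-}{\lambda_k+\kappa^2}\le\nu . \label{eq:c1}
\end{eqnarray}
Second, $T$ is continuous on $[0,\Lambda)$ and $T(0)=1$. It has no zero in this interval, because the list contains all the zeros and poles of $H$ that lie there. Thus $T(s')>0$, and
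\begin{eqnarray}
\sum\frac{b_k^+}{\lambda_k-s'}\le\frac{1}{s'}+\sum\frac{b_k^-}{\lambda_k-s'}\le W . \label{eq:c2}
\end{eqnarray}
The last step uses~(\ref{eq:c1}) and the fact that $(t+\kappa^2)/(t-s')$ decreases for $t\ge\Lambda$.

\subsection{Error bound}
Let $T_a=T(-\kappa^2)=\kappa^2Q(-\kappa^2)H_a$. Equations~(\ref{eq:tail}) and~(\ref{eq:c2}) imply
\begin{eqnarray}
0<T_a\le1+\kappa^2W,\qquad T(s)\ge1-sW . \label{eq:size}
\end{eqnarray}
Comparing~(\ref{eq:tail}) at $s$ and at $-\kappa^2$ gives
\begin{eqnarray}
T(s)&=&1-\frac{s}{\kappa^2}\,(T_a-1)-X, \label{eq:TX}\\
X&=&s\,(s+\kappa^2)\sum\frac{b_k}{(\lambda_k-s)(\lambda_k+\kappa^2)} . \nonumber
\end{eqnarray}
For positive $y$, $A_1$ and $A_2$,
\begin{eqnarray}
\frac{y}{(y+A_1)(y+A_2)}\le\frac{1}{(\sqrt{A_1}+\sqrt{A_2})^2}, \label{eq:elem}
\end{eqnarray}
with equality at $y=\sqrt{A_1A_2}$. Take $y=\lambda_k-s'$, $A_1=s'-s$ and $A_2=s'+\kappa^2$. The positive terms of $X$ are then bounded by~(\ref{eq:c2}), and the negative terms are bounded by~(\ref{eq:c1}):
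\begin{eqnarray}
-\,\nu\,\frac{s\,(s+\kappa^2)}{\Lambda-s}\le X\le2\Delta .
\end{eqnarray}
Finally, $\hat T-T=X-\Delta-(s/\kappa^2)(\hat T_a-T_a)$, where $|\hat T_a-T_a|\le\epsilon T_a$. Division by $T(s)$ and use of~(\ref{eq:size}) give the main result.

\medskip\noindent
{\it For any mirror described in section~\ref{sec:model}, any balanced list, and $0<s<s'<\Lambda$ with $sW<1$,}
\begin{eqnarray}
\left|\frac{\hat H(s)}{H(s)}-1\right|\le\frac{1}{1-sW}\left[\Delta+\nu\,\frac{s\,(s+\kappa^2)}{\Lambda-s}+\epsilon s\left(\frac{1}{\kappa^2}+W\right)\right]. \label{eq:main}
\end{eqnarray}

At a notch or a resonance, the ratio is understood as $\hat T/T$. The bound covers all the modes above $f_c$, whatever their frequencies and shapes.

\subsection{Matched beams and optimality}\label{sec:opt}
For matched beams, one can take $\nu=0$ and let $s'$ tend to $\Lambda$, so that $W=1/\Lambda$. The alternation~(\ref{eq:alt}) gives $m_*=m\prod_k z_k/\lambda_k\le Q(-\kappa^2)$. With~(\ref{eq:size}), it follows that
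\begin{eqnarray}
m_*H_a\le\frac{1}{\kappa^2}+\frac{1}{\Lambda}. \label{eq:mstar}
\end{eqnarray}

If the anchor is exact, the error on $T$ is at most $\Delta$. This cannot be improved in the class of responses~(\ref{eq:modes}) with positive weights. To see it, fix $m$, an alternating list and a frequency $s$. For $i=1,2$, consider the functions of $x$
\begin{eqnarray}
T_i(x)=1-\frac{x\,\beta_i}{t_i-x},\qquad \beta_i=\frac{t_1-\Lambda}{\Lambda}\,\frac{t_i+\kappa^2}{t_1+\kappa^2},
\end{eqnarray}
with $t_1=\Lambda+\sqrt{(\Lambda-s)(\Lambda+\kappa^2)}$ and $t_2>t_1$. Both decrease on $[0,\Lambda]$, with $T_2(\Lambda)>T_1(\Lambda)=0$, so both are positive below $\Lambda$.

The responses $H_i=-T_i/(xQ)$ vanish at infinity. Their weights are positive at the listed poles by alternation, and at $t_i$ because $Q(t_i)>0$. They have the same mass, list and anchor. Their ratio is smooth and positive below $f_c$, so it cannot be distinguished from a change of the unknown detector response.

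At $x=s$, equality holds in~(\ref{eq:elem}) for $H_1$, so $X=2\Delta$. For $H_2$, $X$ tends to 0 as $t_2$ grows. Any estimate of $T(s)$ from these data therefore has a worst-case error of at least $\Delta$.

The same family shows why information from outside the detection band is needed. If $t_1$ ranges over $(\Lambda,\infty)$, then $T_1(s)$ takes every value between $1-s/\Lambda$ and 1. With no anchor and $f_c=10$~kHz, the factor $T$ at 5~kHz could lie anywhere between 0.75 and 1.

\section{$h(t)$ uncertainty estimation}\label{sec:unc}
The bound is now evaluated for a fused silica mirror of the Advanced Virgo size, with $\kappa=2\pi\times40$~kHz. The nominal values are $\rho=2200\,\mathrm{kg/m^3}$, $E=73$~GPa, a Poisson ratio of 0.17 and $\bar w=58$~mm. They give $c_E=5760$~m/s, $c_P=5972$~m/s and $c_S=3766$~m/s. The mirror radius is 175~mm, and the choice $R=150$~mm leaves room for the flats and for a miscentered ITF beam.

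The beams are taken to be Gaussian, with the following tolerances:
\begin{itemize}
\item $\rho$, the bulk modulus, the shear modulus and $\bar w$ are each within 1\% of their nominal values,
\item $w_C/w_I$ is within 4\% of 1, and $\delta\le3$~mm,
\item $m$ is known to 0.3\%.
\end{itemize}

\subsection{Uncertainty of the anchor}\label{sec:anchor}
The variational formula in~(\ref{eq:var}) also holds for each Fourier component in the half-space. Trial fields along $z$, proportional to $\exp(-z\sqrt{\kappa^2+c_S^2k^2}/c_P)$, give a lower bound on $G$. Equation~(\ref{eq:trace}) with infinite $R$ gives an upper bound:
\begin{eqnarray}
\frac{1}{\rho c_P\sqrt{\kappa^2+c_S^2k^2}}\le G(k)\le\frac{1}{\rho c_E\kappa}. \label{eq:G}
\end{eqnarray}
Let $H_0$ be the value of~(\ref{eq:lamb}) at $\delta=0$. With $x=k^2\bar w^2/4$, it equals $(\pi\bar w^2)^{-1}\int_0^\infty G\,\mathrm{e}^{-x}\mathrm{d}x$. The lower bound in~(\ref{eq:G}) is convex in $x$, so Jensen's inequality gives
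\begin{eqnarray}
H_0\ge\frac{1}{\pi\bar w^2\rho c_E\kappa\,D},\qquad D=\frac{c_P}{c_E}\sqrt{1+\frac{4c_S^2}{\kappa^2\bar w^2}} . \label{eq:D}
\end{eqnarray}
Within the tolerances, $D<1.18$. By~(\ref{eq:G}) and~(\ref{eq:D}), the mean $\bar x$ of $x$ under the weight $G\,\mathrm{e}^{-x}$ is at most $D$. The contributions to $\epsilon$ are:
\begin{itemize}
\item the material, 1\%: $H_0$ is the maximum in~(\ref{eq:var}) for a Gaussian of radius $\bar w$, and the form $\mathcal{E}_\kappa$ is within 1\% of its nominal value,
\item the beam size, 2.4\%: $|\partial\ln H_0/\partial\ln\bar w|=2\bar x\le2D$,
\item the offset, 0.4\%: since $0\le1-J_0(y)\le y^2/4$, one has $0\le1-H_\infty/H_0\le D\delta^2/\bar w^2$,
\item the shape of the mirror, 0.6\%, as shown in~\ref{app:shape},
\item the mass, 0.3\%: it enters $\hat T_a$ in the same way as $\hat H_a$. It also multiplies $\hat H$ by a constant, which cancels in~(\ref{eq:bias}) below.
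\end{itemize}
Multiplying the worst cases gives $\epsilon\le5\%$. In~(\ref{eq:main}), this error is divided by about 35 at 5~kHz for $f_c=50$~kHz.

\subsection{Beam mismatch and checks on the list}
For Gaussian profiles,
\begin{eqnarray}
\frac{\|p_I-p_C\|^2}{\|p_I\|^2}=1+\frac{w_I^2}{w_C^2}-\frac{2w_I^2}{\bar w^2}\,\mathrm{e}^{-\delta^2/\bar w^2},
\end{eqnarray}
which is below 0.01 within the tolerances. Since $\|p_I\|^2=1/(\pi w_I^2)$, equation~(\ref{eq:D}) and the offset and shape terms give $K(\kappa)\|p_I\|^2\le1.25\,H_a$. The right side of~(\ref{eq:nu}) is thus less than $0.0032\,m_*H_a$.

The measured list must pass two checks: it must be balanced, and it must satisfy
\begin{eqnarray}
m_*\hat H_a\le1.18\left(\frac{1}{\kappa^2}+\frac{1}{\Lambda}\right). \label{eq:check}
\end{eqnarray}
As $H_a\le\hat H_a/0.95$, one can then take $\nu=0.004\,(1/\kappa^2+1/\Lambda)$.

For matched beams and $H(\Lambda)\le0$, both checks are always passed, the second by~(\ref{eq:mstar}). For unmatched beams this is not proved here, and has to be verified on the data. If~(\ref{eq:check}) fails, the bound~(\ref{eq:main}) still holds with a larger $\nu$. If no balanced list is found, the matching must be improved.

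\subsection{Amplitude uncertainties}
Table~\ref{tab:bounds} gives the values of~(\ref{eq:main}), which increase with frequency. For example, take $f_c=50$~kHz and $s'=0.9\Lambda$, so that $W=1.28/\Lambda$. At 5~kHz the three terms are 0.087\%, 0.007\% and 0.142\%, and $1-sW=0.987$. The bound is 0.24\%.

\begin{table}[htb]
\caption{Relative error of the PCal mechanical response, in percent. The first two rows are the bound~(\ref{eq:main}) with the stated tolerances and $s'=0.9\Lambda$. The third is the bound for matched beams and an exact anchor. The last two are published finite-element errors for two misplaced beams on an Advanced LIGO mirror.}
\label{tab:bounds}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Frequency (kHz) & 1 & 2.7 & 3.5 & 4.2 & 5 & 10\\
\hline
$f_c=50$~kHz & 0.010 & 0.07 & 0.12 & 0.17 & 0.24 & 1.1\\
$f_c=30$~kHz & 0.031 & 0.23 & 0.39 & 0.56 & 0.81 & 3.9\\
$f_c=50$~kHz, ideal & 0.003 & 0.019 & 0.031 & 0.045 & 0.064 & 0.28\\
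\hline
Tanabe {\it et al}~\cite{Tanabe} & -- & 1.3 & -- & 2.1 & -- & --\\
Daveloza {\it et al}~\cite{Daveloza} & -- & -- & 1 & -- & 6 & --\\
\hline
\end{tabular}
\end{center}
\end{table}

The first row is 8 to 25 times lower than the published values. The two kinds of number differ in nature. The published ones are simulated departures from the rigid response for particular offsets, and could be corrected as far as these offsets are known. The first row is a worst case over all the tolerances. It is also below the difference between the two finite-element programs compared in~\cite{Tanabe}, which is 0.09\% at 2.7~kHz and 0.26\% at 4.2~kHz. No gain is claimed for the stiffer sapphire mirrors of KAGRA.

Let $B(f)$ be the ratio of the reconstructed to the true differential length, and let $Z(f)$ be the transfer function from the PCal power monitor to $h(t)$. If the monitor is flat, $Z$ is proportional to $BH$. Writing $H$ as a function of frequency,
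\begin{eqnarray}
B(f)=B(f_0)\,\frac{Z(f)}{Z(f_0)}\,\frac{H(f_0)}{H(f)} . \label{eq:bias}
\end{eqnarray}
At a frequency $f_0$ of a few tens of hertz, $B(f_0)$ is given by the Newtonian calibrator and the bound~(\ref{eq:main}) is negligible. The absolute power of the expanded beam is therefore not needed. Replacing $H$ by $\hat H$ measures the bias of $h(t)$, with the mechanical error of table~\ref{tab:bounds}.

Two published figures indicate what this would allow. The 0.12\% of the Newtonian calibrator~\cite{VirgoO4} is doubled here, to be safe with respect to the $2\sigma$ convention of~\cite{Accadia}. A PCal power monitor has been measured to be flat to 0.1\% up to 5~kHz~\cite{Karki}. With the mechanical error, these add linearly to less than 0.6\% up to 5~kHz. This is a projection for these three terms only.

The expanded beam is not needed permanently. The response of an ordinary PCal follows from the ratio of its transfer function to $Z$, in which $B$ cancels. It remains valid as long as the beams do not move.

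\subsection{Phase uncertainties}
Both $H$ and $\hat H$ are real, and they have the same sign wherever the bound~(\ref{eq:main}) is less than 1. The method thus adds no phase error to~(\ref{eq:bias}). The timing uncertainty and the sky-dependent bias discussed in~\cite{Accadia} are unchanged.

\subsection{Effects not included}
The bound assumes an exact list. To first order, an error $\delta f$ on a listed frequency $f_k$ changes $Q$ at frequency $f$ by the fraction
\begin{eqnarray}
\frac{2f^2\,|\delta f|}{f_k\,|f_k^2-f^2|},
\end{eqnarray}
and $\hat T_a$ by a fraction of at most $2|\delta f|/f_k$. Missing a weak resonance and its notch, separated by $\delta f$, has the same effect. At 5~kHz, $Q$ changes by $1\times10^{-4}$ for 0.1~Hz on a notch at 2.5~kHz, and by $2\times10^{-6}$ for 1~Hz on an entry at 30~kHz. These errors grow near the listed frequencies. They must be summed over the list, and the mirror has several hundred modes below 50~kHz. The dark fringe signal must also be recorded at more than $2f_c$. The duration of such a sweep has not been evaluated.

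The model leaves out mechanical losses, the suspension, the coating, the curvature of the surface, and sensing through higher-order optical modes. It also leaves out the photothermal response of the coating~\cite{Ballmer}, which is present whenever the two beams overlap. These effects, and the variations of $B$ with time, must be assessed before a total uncertainty is assigned to $h(t)$.

\section{Summary}
The response of a mirror to a PCal beam of about the size of the ITF beam can be reconstructed from its notch and resonance frequencies, its mass and a half-space integral. No mode weight is fitted on $h(t)$, and no finite-element model is used. The error is bounded by equation~(\ref{eq:main}), which includes all the higher modes and the mismatch of the beams. For matched beams and an exact anchor, the worst-case error on the unknown factor $T$ is the lowest that these data allow.

With a list extending to 50~kHz that passes the two checks, the elastic error is below 0.24\% up to 5~kHz and below 1.1\% up to 10~kHz. Between 2.7 and 5~kHz, this is about an order of magnitude less than the errors published for two-beam calibrators with realistic offsets. A lower uncertainty on actual $h(t)$ data still requires the measurement to be made.

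\appendix
\section{Influence of the mirror shape on the anchor}\label{app:shape}
The argument adapts Agmon's weighted estimates~\cite{Agmon} to elasticity, keeping track of the constants. Let $r$ be the distance in space to the center of the ITF spot, and $\hat r$ the radial unit vector. Define
\begin{eqnarray}
q=\frac{4\kappa}{5c_P},\qquad \kappa'=\sqrt{\kappa^2-q^2c_P^2}=\frac{3\kappa}{5},\\
\psi=\mathrm{e}^{q\min(r,R)},\qquad \chi=1-\mathrm{e}^{-2qR}\psi^2 .
\end{eqnarray}
At $s=-\kappa^2$, let $u$ be the field of the mirror under the pressure $p_C$, and $v$ the field of the half-space under $p_I$. Then $H_a=\langle p_I,u\rangle$ and, by reciprocity, $H_\infty=\langle p_C,v\rangle$. Put $\tilde u=\psi u$ and $\tilde v=\psi v$.

For any vector $y$, isotropy gives
\begin{eqnarray}
C(y\otimes\hat r,y\otimes\hat r)\le\rho c_P^2|y|^2 . \label{eq:acoustic}
\end{eqnarray}
Expanding the gradients, and using $\psi^2u$ as a test field in the equation for $u$,
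\begin{eqnarray}
\mathcal{E}_\kappa(\tilde u,\tilde u)&=&\mathcal{E}_\kappa(u,\psi^2u)+\int C(u\otimes\nabla\psi,u\otimes\nabla\psi)\nonumber\\
&\le&\langle\psi p_C,\tilde u\rangle+q^2c_P^2\int\rho|\tilde u|^2 .
\end{eqnarray}
Thus $\mathcal{E}_{\kappa'}(\tilde u,\tilde u)\le\langle\psi p_C,\tilde u\rangle$. The same argument applies to $v$, and~(\ref{eq:trace}) holds in both bodies. Hence
\begin{eqnarray}
\mathcal{E}_{\kappa'}(\tilde u,\tilde u)\le K(\kappa')\|\psi p_C\|^2,\qquad
\mathcal{E}_{\kappa'}(\tilde v,\tilde v)\le K(\kappa')\|\psi p_I\|^2 . \label{eq:agmon}
\end{eqnarray}

The function $\chi$ vanishes for $r\ge R$, so $\chi u$ and $\chi v$ are test fields in either body. Subtracting the two equations gives
\begin{eqnarray}
\langle p_I,\chi u\rangle-\langle p_C,\chi v\rangle=\int_{r<R}\Big[C(\nabla v,u\otimes\nabla\chi)-C(\nabla u,v\otimes\nabla\chi)\Big].
\end{eqnarray}
For $r<R$, one has $\nabla\chi=-2q\,\mathrm{e}^{-2qR}\psi^2\hat r$ and $\psi\nabla u=\nabla\tilde u-q\,\tilde u\otimes\hat r$, and likewise for $v$. The two terms in $C(\tilde u\otimes\hat r,\tilde v\otimes\hat r)$ cancel by the symmetry of $C$. This leaves
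\begin{eqnarray}
\mathrm{e}^{2qR}(H_a-H_\infty)&=&\langle\psi p_I,\tilde u\rangle-\langle\psi p_C,\tilde v\rangle\nonumber\\
&&-\,2q\int_{r<R}\Big[C(\nabla\tilde v,\tilde u\otimes\hat r)-C(\nabla\tilde u,\tilde v\otimes\hat r)\Big].
\end{eqnarray}
By~(\ref{eq:trace}) and~(\ref{eq:agmon}), each of the first two terms is at most $K(\kappa')\|\psi p_I\|\,\|\psi p_C\|$ in modulus. By~(\ref{eq:acoustic}) and the Cauchy--Schwarz inequality, the integral is at most $(c_P/\kappa')[\mathcal{E}_{\kappa'}(\tilde u,\tilde u)\,\mathcal{E}_{\kappa'}(\tilde v,\tilde v)]^{1/2}$ in modulus. Since $2+2qc_P/\kappa'=14/3$,
\begin{eqnarray}
|H_a-H_\infty|\le\frac{14}{3}\,K(\kappa')\,\mathrm{e}^{-2qR}\,\|\psi p_I\|\,\|\psi p_C\| . \label{eq:shape}
\end{eqnarray}

For a centered Gaussian $p$ of radius $w$, an integration by parts gives
\begin{eqnarray}
\frac{\|\mathrm{e}^{qr}p\|^2}{\|p\|^2}=1+2q\int_0^\infty\mathrm{e}^{2qr-4r^2/w^2}\mathrm{d}r\le1+\sqrt{\pi}\,qw\,\mathrm{e}^{q^2w^2/4}. \label{eq:gauss}
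\end{eqnarray}
An offset $\delta$ multiplies the bound on $\|\psi p\|$ by at most $\mathrm{e}^{q\delta}$.

With the tolerances of section~\ref{sec:unc}, $q$ lies between 33.3 and $34.1\,\mathrm{m^{-1}}$, and both radii are below 60~mm. The right side of~(\ref{eq:gauss}) is then below 11.4. Moreover $\mathrm{e}^{q\delta}<1.11$, $\mathrm{e}^{-2qR}<4.6\times10^{-5}$, $\bar w^2/(w_Iw_C)<1.001$ and $\frac{14}{3}K(\kappa')<7.8/(\rho c_E\kappa)$. Dividing~(\ref{eq:shape}) by~(\ref{eq:D}) gives
\begin{eqnarray}
\frac{|H_a-H_\infty|}{H_0}<7.8\times1.18\times1.001\times11.4\times1.11\times4.6\times10^{-5}<0.54\% .
\end{eqnarray}
The profiles were restricted to $S$ in this appendix, whereas~(\ref{eq:lamb}) uses complete Gaussians. The parts removed have a relative norm of at most $\exp[-2(R-\delta)^2/w^2]<10^{-5}$. By~(\ref{eq:G}) and~(\ref{eq:D}), they change $H_\infty$ by less than $3\times10^{-5}H_0$. The total is below the 0.6\% used in section~\ref{sec:anchor}.

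\section*{References}
\begin{thebibliography}{99}
\bibitem{Hild} Hild S {\it et al} 2007 Photon pressure induced test mass deformation in gravitational-wave detectors {\it Class. Quantum Grav.} {\bf 24} 5681 (arXiv:0710.1229)
\bibitem{Accadia} Accadia T {\it et al} 2014 Reconstruction of the gravitational wave signal $h(t)$ during the Virgo science runs and independent validation with a photon calibrator, arXiv:1401.6066
\bibitem{Estevez} Estevez D {\it et al} 2020 The Advanced Virgo photon calibrators, arXiv:2009.08103
\bibitem{Goetz} Goetz E {\it et al} 2009 Precise calibration of LIGO test mass actuators using photon radiation pressure, arXiv:0910.5591
\bibitem{Karki} Karki S {\it et al} 2016 The Advanced LIGO photon calibrators {\it Rev. Sci. Instrum.} {\bf 87} 114503 (arXiv:1608.05055)
\bibitem{Daveloza} Daveloza H P {\it et al} 2012 {\it J. Phys.: Conf. Ser.} {\bf 363} 012007; Daveloza P, Konverski N, Savage R and Diaz M, aLIGO photon calibrator errors due to elastic deformation, LIGO document G1100332
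\bibitem{Tanabe} Tanabe D {\it et al} 2026 Estimation of systematic error from bulk deformation of end test mass induced by photon calibrator for LIGO post-O5 gravitational wave projects, arXiv:2608.18877
\bibitem{Foster} Foster R M 1924 A reactance theorem {\it Bell Syst. Tech. J.} {\bf 3} 259
\bibitem{Gladwell} Gladwell G M L 2004 {\it Inverse Problems in Vibration} 2nd edn (Dordrecht: Kluwer)
\bibitem{Krein} Krein M G and Nudel'man A A 1977 {\it The Markov Moment Problem and Extremal Problems} (Providence: American Mathematical Society)
\bibitem{Baker} Baker G A and Graves-Morris P 1996 {\it Pad\'e Approximants} 2nd edn (Cambridge: Cambridge University Press)
\bibitem{Agmon} Agmon S 1982 {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton: Princeton University Press)
\bibitem{Levin} Levin Yu 1998 Internal thermal noise in the LIGO test masses: a direct approach {\it Phys. Rev.} D {\bf 57} 659
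\bibitem{VirgoO4} Virgo Collaboration 2026 Calibration of the AdvancedVirgo+ gravitational wave detector and reconstruction of the detector strain $h(t)$ during the observing run O4, arXiv:2607.19273
\bibitem{Lamb} Lamb H 1904 On the propagation of tremors over the surface of an elastic solid {\it Phil. Trans. R. Soc.} A {\bf 203} 1
\bibitem{Ballmer} Ballmer S W 2015 Photothermal transfer function of dielectric mirrors for precision measurements {\it Phys. Rev.} D {\bf 91} 023010
\end{thebibliography}

\end{document}
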